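\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ceil}[1]{{\left\lceil #1 \right\rceil}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp dimension estimates for the bounded radii of a Bloch function}
\author{Claude}
\date{Autonomous unpublished manuscript}

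\begin{document}

\maketitle

\begin{abstract}
A Bloch function on the unit disc may be unbounded along almost every radius, but Makarov proved that it is bounded along a set of radii of Hausdorff dimension one. For a function of Bloch norm one, a construction of Rohde gives the bound $M$ on a set of dimension at least $1-C/M$. We prove that the worst possible dimension is $1-(j_0^2\Sigma^2/4+o(1))M^{-2}$, where $j_0$ is the first zero of the Bessel function $J_0$ and $\Sigma^2$ is the maximal asymptotic variance of the Bloch unit ball. The same constant is optimal in Rohde's theorem on radii that follow a prescribed curve, and it determines the critical Hausdorff gauge of the set of radii of slow growth.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $b$ be a holomorphic function on the unit disc $\D$. It is a \textit{Bloch function} if
\[
  \|b\| := \sup_{z \in \D} (1-|z|^2)|b'(z)| < +\infty.
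\]
The main example is $b=\log f'$ with $f$ a conformal map, in which case the behaviour of $b$ along radii describes how $f$ distorts the boundary \cite{Pom92}. We write $\calB_1$ for the set of Bloch functions with $\|b\|\leq 1$ and $b(0)=0$. Given a domain $\Omega\subset\C$ that contains $0$, we set
\begin{equation}
  E(b,\Omega) = \left\{\zeta\in\partial\D : b(r\zeta)\in\Omega \text{ for all } r\in[0,1)\right\}
  \quad\text{and}\quad d(\Omega)=\inf_{b\in\calB_1}\dim E(b,\Omega),
\end{equation}
where $\dim$ is the Hausdorff dimension.

The growth of $b$ along almost every radius is controlled by Makarov's law of the iterated logarithm \cite{Mak85}, and the radii on which $b$ is bounded may form a null set. However, Makarov \cite{Mak89,Mak90} proved that they always form a set of dimension one. Rohde \cite{Roh93} proved that if $b \in \calB_1$ has finite radial limits almost nowhere, then $b(r\zeta)$ follows any prescribed curve within distance $M$, for all $\zeta$ in a set of dimension at least $1-C/M$. His construction yields
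\begin{equation}
  \label{eqn:known}
  1-d(M\D)\leq \frac{C}{M} \quad\text{for all } M \text{ large enough.}
\end{equation}
These results were extended to the little Bloch space in \cite{Roh96}, to a larger class of Bloch functions by Donaire and Pommerenke \cite{DoP99}, and to harmonic functions by Nicolau \cite{Nic99}. As far as we know, \eqref{eqn:known} is the best estimate available. We show that it does not have the correct order, and we compute the exact asymptotic behaviour of $1-d(M\D)$.

Two constants appear in the result. The first one is the bottom of the Dirichlet spectrum of $\Omega$,
\[
  \lambda(\Omega)=\inf\left\{\int|\nabla\varphi|^2 : \varphi\in C_c^\infty(\Omega),\ \int\varphi^2=1\right\}.
\]
Recall that $\lambda(\D)=j_0^2$, where $j_0=2.4048\ldots$ is the first positive zero of $J_0$. The second one is the maximal \textit{asymptotic variance} (see \cite{McM08}) of the class $\calB_1$. Writing $m_b(r)=\int_0^1|b(re^{2\pi ix})|^2dx$, it is defined by
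\begin{equation}
  \label{eqn:Sigma}
  \Sigma^2=\sup_{b\in\calB_1}\ \limsup_{r\to1}\frac{m_b(r)}{\log\frac{1}{1-r}}.
\end{equation}
It is classical that $0<\Sigma^2\leq1$, and Ivrii and Kayumov \cite{IvK17} proved that $\Sigma^2<0.9$. We do not determine its numerical value here.

\begin{theorem}
\label{thm:main}
For any domain $\Omega$ containing $0$, we have as $M\to+\infty$
\begin{equation}
  \label{eqn:main}
  d(M\Omega)\geq 1-\frac{\Sigma^2\lambda(\Omega)+o(1)}{4M^2}.
\end{equation}
If $\Omega$ is convex, then equality holds in \eqref{eqn:main}. In particular,
\[
  1-d(M\D)\underset{M\to+\infty}{\sim}\frac{j_0^2\Sigma^2}{4M^2}.
\]
\end{theorem}

Thus for $M$ large enough, every $b\in\calB_1$ is bounded by $M$ on a set of radii of dimension at least $1-1.31/M^2$.

We next give the sharp form of Rohde's theorem. Let $\gamma:[0,+\infty)\to\C$ be continuous, with $\gamma(0)=0$. We denote by $E(b,\gamma,M)$ the set of $\zeta\in\partial\D$ for which there is an increasing homeomorphism $s:[0,1)\to[0,+\infty)$ such that $|b(r\zeta)-\gamma(s(r))|<M$ for all $r$.

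\begin{theorem}
\label{thm:curve}
As $M\to+\infty$, we have
\[
  \inf_{b,\gamma}\ \dim E(b,\gamma,M)=1-\frac{j_0^2\Sigma^2+o(1)}{4M^2},
\]
where the infimum is over all curves $\gamma$ as above, and all $b\in\calB_1$ that have finite radial limits almost nowhere.
\end{theorem}

Finally, we consider rates of growth that lie between boundedness and the law of the iterated logarithm. For $\beta\in(0,1/2)$ and $\kappa>0$, we set
\[
  G_\beta(b)=\left\{\zeta \in \partial\D: |b(r\zeta)|\leq\left(\log\tfrac1{1-r}\right)^\beta \text{ for all } r \text{ close to } 1\right\},
  \qquad h_\kappa(u)=u\exp\left(\kappa\left(\log\tfrac1u\right)^{1-2\beta}\right).
\]
The Hausdorff measure with gauge $h$ is written $\calH^h$.

\begin{theorem}
\label{thm:gauge}
Let $\beta\in(0,1/2)$ and $\kappa_*=\frac{j_0^2\Sigma^2}{4(1-2\beta)}$. If $\kappa>\kappa_*$, then $\calH^{h_\kappa}(G_\beta(b))=+\infty$ for every $b\in\calB_1$. If $\kappa<\kappa_*$, then $\calH^{h_\kappa}(G_\beta(b))=0$ for some $b\in\calB_1$.
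\end{theorem}

\paragraph*{Examples.}
Let $f$ be a conformal map of $\D$ with $f'(0)=1$, so that $\frac16\log f'\in\calB_1$. We apply Theorem~\ref{thm:main} to the strip $\{|\Re w|<1\}$, for which $\lambda=\pi^2/4$. If $A$ is larger than an absolute constant, the radii along which $1/A<|f'|<A$ form a set of dimension at least $1-20/(\log A)^2$. The order $(\log A)^{-2}$ is optimal, since every $b\in\calB_1$ can be written $\log f'$ by Becker's univalence criterion \cite{Pom92}.

The proofs also apply to individual functions, see Remark~\ref{rem:individual}. For the lacunary series $b(z)=\sum_{k\geq0}z^{2^k}$, they give
\[
  1-\dim E(b,M\D)\underset{M\to+\infty}{\sim}\frac{j_0^2}{4M^2\log 2}.
\]

We use the martingale that Makarov \cite{Mak90} associated to a Bloch function, and a tree of stopping intervals as in the works of Hungerford \cite{Hun88} and Rohde \cite{Roh93}. The bound \eqref{eqn:known} comes from the fact that $b$ needs a hyperbolic distance of order at least $M$ to move by $M$. We show instead that the loss of dimension is the exponential rate at which a planar random walk leaves $M\Omega$. This is a small deviations estimate in the sense of Mogul'ski\u\i{} \cite{Mog74}. Such estimates are a standard way to count the paths of a branching random walk that stay between barriers, see for instance \cite{GHS11}.

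Section~\ref{sec:martingale} introduces the Bloch martingale and compares the variance of its steps with $\Sigma^2$. In Section~\ref{sec:barrier} we select a random branch of the tree of stopping intervals that stays inside a barrier, and we bound its law. The three theorems are proved in Section~\ref{sec:dimension}.

\section{Bloch martingales and variance estimates}
\label{sec:martingale}

\subsection{The Bloch martingale}

We identify $\partial\D$ with $[0,1)$ through $\zeta=e^{2\pi ix}$, and we write $\P$ for the Lebesgue measure on $[0,1)$. For $b\in\calB_1$, the function $B(z)=b(e^{2\pi iz})$ is holomorphic on the upper half-plane, and radii correspond to vertical lines. We have $|B(x+iy)|\leq1$ for $y\geq1$, and for all $y>0$
\begin{equation}
  \label{eqn:derivative}
  |B'(x+iy)|\leq\frac{\pi}{\sinh(2\pi y)}\leq\frac1{2y}.
\end{equation}
In particular, $B$ is Lipschitz for the hyperbolic metric. The length of an interval $I$ is written $|I|$.

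\begin{lemma}
\label{lem:averages}
For any bounded interval $I$, the limits
\[
  B_I=\lim_{y\to0}\frac1{|I|}\int_IB(x+iy)dx\quad\text{and}\quad Q_I=\lim_{y\to0}\frac1{|I|}\int_IB(x+iy)^2dx
\]
exist, and $|Q_I-B_I^2|\leq12$. Moreover, for any $x$ in the closure of $I$ and $0<y\leq|I|$,
\begin{equation}
  \label{eqn:approx}
  |B(x+iy)-B_I|\leq4+\tfrac12\log(|I|/y).
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be the left endpoint of $I$, and $w=B(a+i|I|)$. By \eqref{eqn:derivative}, for $x$ and $y$ as in the statement we have $|B(x+iy)-w|\leq\frac12(1+\log(|I|/y))$. For $k\in\{1,2\}$, Cauchy's theorem on the rectangle $I\times[y,|I|]$ gives
\[
  \left|\frac1{|I|}\int_I(B(x+iy)-w)^kdx\right|\leq2^{-k}\left(1+2\int_0^1\left(1+\log\tfrac1u\right)^kdu\right)\leq3.
\]
The integrals over the vertical sides converge absolutely as $y\to0$. Therefore these averages have limits $\alpha_1$ and $\alpha_2$, of modulus at most $3$. We conclude by noting that $B_I=w+\alpha_1$ and $Q_I-B_I^2=\alpha_2-\alpha_1^2$.
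\end{proof}

Let $p\geq2$ be an integer. We denote by $I_n(x)$ the $p$-adic interval $[jp^{-n},(j+1)p^{-n})$ that contains $x$, and by $\calF_n$ the $\sigma$-field generated by these intervals. The processes $S_n(x)=B_{I_n(x)}$ and $Q_n(x)=Q_{I_n(x)}$ are complex martingales under $\P$, and $S_0=b(0)=0$. Setting $K=8+\log p$, we obtain from \eqref{eqn:approx}
\begin{equation}
  \label{eqn:steps}
  |B(x+ip^{-n})-S_n(x)|\leq4,\qquad |S_{n+1}-S_n|\leq K,\qquad \sup_{p^{-n-1}\leq y\leq p^{-n}}|B(x+iy)-S_n(x)|\leq K.
\end{equation}
As $S_n^2$ is within distance $12$ of a martingale, we also have
\begin{equation}
  \label{eqn:isotropy}
  \left|\E\left[(S_{n+1}-S_n)^2\,\middle|\,\calF_n\right]\right|=\left|\E\left[S_{n+1}^2\,\middle|\,\calF_n\right]-S_n^2\right|\leq24.
\end{equation}
This bound does not depend on $p$, so a step with a large variance is almost isotropic.

We use isotropy through Taylor's formula. For a real function $\phi$ of class $C^3$, we have
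\[
  \phi(w+z)=\phi(w)+2\Re\left(\partial\phi(w)z\right)+\Re\left(\partial^2\phi(w)z^2\right)+\tfrac14\Delta\phi(w)|z|^2+O(|z|^3).
\]
Let $X$ be a complex random variable with $\E X=0$, $|\E (X^2)|\leq24$ and $|X|\leq R$. For any $M\geq R^3$, we get
\begin{equation}
  \label{eqn:taylor}
  \left|\E\,\phi(w+X/M)-\phi(w)-\frac{\E|X|^2}{4M^2}\Delta\phi(w)\right|\leq\frac{C_\phi}{M^2},
\end{equation}
where $C_\phi$ depends only on a bound for the second and third derivatives of $\phi$ within distance $R/M$ of $w$.

\subsection{The variance of one step}

We set $v_n=\E\left[|S_{n+1}-S_n|^2\,\middle|\,\calF_n\right]$. The next result shows that $\Sigma^2$, which is defined by averages over whole circles, controls the variance at every location and scale. Closely related estimates were obtained by Ivrii and Kayumov \cite{IvK17}, and the self-similar sum used below is an instance of fractal approximation, as in \cite{AIPP15}. We give a direct proof.

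\begin{proposition}
\label{pro:variance}
Let $\epsilon>0$.
\begin{enumerate}
  \item[(i)] There exists $g\in\calB_1$ such that, for infinitely many $p$, the martingale of $g$ satisfies $v_n\geq(\Sigma^2-\epsilon)\log p$ everywhere, for all $n$.
  \item[(ii)] For all $p$ large enough, the martingale of any $b\in\calB_1$ satisfies $v_n\leq(\Sigma^2+\epsilon)\log p$ everywhere, for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We set $V(r)=\sup_{b\in\calB_1}m_b(r)$, which is non-decreasing, and $\Sigma_*^2=\limsup_{r\to1}V(r)/\log\frac1{1-r}$. Clearly $\Sigma_*^2\geq\Sigma^2$. By \eqref{eqn:steps} and the orthogonality of martingale increments,
\begin{equation}
  \label{eqn:global}
  \Big|m_b\big(e^{-2\pi p^{-n}}\big)^{1/2}-\Big(\sum_{j<n}\E v_j\Big)^{1/2}\Big|\leq4.
\end{equation}
As $v_j\leq K^2$, the constant $\Sigma_*^2$ is finite. We prove (i) and (ii) with $\Sigma_*^2$ in place of $\Sigma^2$. This is enough, because (i) and \eqref{eqn:global} then imply $\Sigma^2\geq\Sigma_*^2$.

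\textit{Proof of (i).} Let $A\geq4$, $\eta\in(0,1)$ and $b\in\calB_1$. We set $r=e^{-\eta}$, $q=\ceil{A^2/\eta}$ and
\[
  g_0(z)=\sum_{k\geq0}b\big(rz^{q^k}\big).
\]
We first bound the Bloch norm of $g_0$. If $|z|=e^{-s}$ and $u_k=q^ks$, then
\[
  (1-|z|^2)|g_0'(z)|\leq\sum_{k\geq0}w_k,\quad\text{where}\quad w_k=\frac{q^k\sinh s}{\sinh(u_k+\eta)}.
\]
Since $u\mapsto\sinh(u)/u$ is increasing, we have $w_k\leq u_k/(u_k+\eta)$ for all $k$. For $k\geq1$ we have $s\leq u_k/2$, hence also
\[
  w_k\leq\frac{2\sinh(u_k/2)}{\sinh u_k}=\frac1{\cosh(u_k/2)}\leq\frac2{u_k}.
\]
Let $k_0$ be the first index such that $u_{k_0}\geq\eta/A$, so that $u_{k_0+1}\geq A$. The terms with $k<k_0$, $k=k_0$ and $k>k_0$ contribute at most $2/A$, $1$ and $4/A$ respectively. Therefore $g=g_0/(1+6/A)$ belongs to $\calB_1$.

We now set $f(x)=b(re^{2\pi ix})$. This function is $1$-periodic with mean zero, and $|f'|\leq\pi/\eta\leq q/4$ by \eqref{eqn:derivative}. On a $q$-adic interval of length $q^{-j}$, the function $f(q^j\cdot)$ has mean zero, while $f$ oscillates by at most $q^{1-j}/4$. Hence $|\int_0^1f(x)\overline{f(q^jx)}dx|\leq q^{1-j}\|f\|_2/4$ for $j \geq 1$, which leads to
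\begin{equation}
  \label{eqn:sumvariance}
  \Big\|\sum_{k<m}f(q^k\cdot)\Big\|_2^2\geq m\left(\|f\|_2^2-\|f\|_2\right)\quad\text{for all } m\geq1.
\end{equation}
Let $I$ be a $q$-adic interval of length $q^{-j}$. The terms of $g_0$ with $k\geq j$ have mean zero over $I$ at every height. Thus the average of Lemma~\ref{lem:averages}, computed for $g_0$, is the mean of $\sum_{k<j}f(q^k\cdot)$ over $I$. It differs from the value of this sum at any point of $I$ by at most $\sum_{k<j}q^{1+k-j}/4\leq1/2$.

We take $p=q^m$. The increment $S_{n+1}-S_n$ of the martingale of $g_0$ is then within distance $1$ of $\sum_{k<m}f(q^kp^nx)$. Given $\calF_n$, the variable $p^nx$ is uniform modulo $1$. By \eqref{eqn:sumvariance}, the martingale of $g$ satisfies
\[
  \liminf_{m\to+\infty}\ \inf_{n,x}\frac{v_n(x)}{\log p}\geq\frac{m_b(r)-m_b(r)^{1/2}}{(1+6/A)^2\log q}.
\]
For fixed $A$, we have $\log q\sim\log\frac1{1-r}$ as $r\to1$. Choosing $A$ large, then $r$ and $b$ almost optimal in the definition of $\Sigma_*^2$, we make the right-hand side larger than $\Sigma_*^2-\epsilon$.

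\textit{Proof of (ii).} We use only the bound $|B'(x+iy)|\leq1/(2y)$, which is invariant under real translations and dilations. It is therefore enough to bound $v_0$. We write $I=[0,1)$.

Let $A\geq1$, $p\geq A^2$ and $x_0\in[-1/A,1+1/A]$. The map $\omega(z)=x_0+iA^{-2}\frac{1+z}{1-z}$ sends $\D$ onto the upper half-plane, so $B\circ\omega-B(\omega(0))\in\calB_1$. We parametrize the circle by $\zeta=\frac{t-i}{t+i}$, which turns the uniform law into $\frac{dt}{\pi(1+t^2)}$. Setting $s=A^2/p$ and $r=\frac{1-s}{1+s}$, we compute
\[
  \omega(r\zeta)=x_0+A^{-2}\,\frac{t(1-s^2)+is(1+t^2)}{1+s^2t^2}.
\]
For $|t|\leq A$, the hyperbolic distance between this point and $x_0+A^{-2}t+i/p$ is bounded in terms of $A$ only. The same is true of $|B(\omega(0))-B_I|$. Consequently there exists $C_A$ such that
\[
  \int_{-A}^A\left|B(x_0+A^{-2}t+i/p)-B_I\right|^2\frac{dt}{\pi(1+t^2)}\leq\left(V(r)^{1/2}+C_A\right)^2.
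\]
We integrate this inequality with respect to $x_0$. For each $t \in [-A,A]$, the range of $x_0+A^{-2}t$ contains $I$, thus
\[
  \frac{2\arctan A}{\pi}\int_0^1|B(x+i/p)-B_I|^2dx\leq\left(1+\frac2A\right)\left(V(r)^{1/2}+C_A\right)^2.
\]
By \eqref{eqn:steps}, the square root of the last integral differs from $v_0^{1/2}$ by at most $4$. As $\log\frac1{1-r}\sim\log p$, we conclude by letting $p\to+\infty$, then $A\to+\infty$.
\end{proof}

\section{The tree of stopping intervals with a barrier}
\label{sec:barrier}

For a general $b\in\calB_1$ the variance $v_n$ can be small, and \eqref{eqn:isotropy} then gives no information on the direction of a step. For this reason, we observe the martingale only when it has moved by a large distance $L$.

In this section we fix $\epsilon\in(0,1/2)$. By Proposition~\ref{pro:variance}, we can fix $p$ such that $v_n\leq(\Sigma^2+\epsilon/2)\log p$ for all $b\in\calB_1$. Given $L\geq K/\epsilon$, we set
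\begin{equation}
  \label{eqn:T}
  T=\frac{L^2}{\Sigma^2+\epsilon}.
\end{equation}
None of the constants below depends on $b$.

The \textit{children} of a $p$-adic interval $I$ are the maximal $p$-adic intervals $J\subset I$ such that $|B_J-B_I|\geq L$. Starting from the root $[0,1)$, this defines a tree $\T$. We call $B_I$ the \textit{position} of $I\in\T$, and we say that $I$ is \textit{complete} if its children cover it up to a null set. By \eqref{eqn:steps}, if $x\in I$ then
\begin{equation}
  \label{eqn:tracking}
  |B(x+iy)-B_I|\leq L+K\leq2L
\end{equation}
for $|J|\leq y\leq|I|$ when $x$ belongs to a child $J$, and for all $0<y\leq|I|$ when $x$ belongs to no child.

\begin{lemma}
\label{lem:displacement}
Let $I\in\T$ be complete, and let $X=B_J-B_I$, where the child $J$ is chosen with probability $|J|/|I|$. We have
\begin{equation}
  \label{eqn:displacement}
  L\leq|X|\leq(1+\epsilon)L,\qquad \E X=0\qquad\text{and}\qquad|\E (X^2)|\leq24.
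\end{equation}
Moreover, for any $z\in\partial\D$, we have $\Re(\bar zX)\geq L/20$ with probability at least $1/40$.
\end{lemma}

\begin{proof}
The bounds on $|X|$ follow from \eqref{eqn:steps}. On $I$, the martingales $S$ and $Q$ are bounded until a child is reached. By optional stopping, $\E B_J=B_I$ and $\E Q_J=Q_I$, and Lemma~\ref{lem:averages} gives \eqref{eqn:displacement}.

The variable $Y=\Re(\bar zX)$ is centred and bounded by $2L$. As $L\geq16$, we have $\E (Y^2)\geq(L^2-24)/2\geq2L^2/5$. Its positive part therefore satisfies
\[
  \frac L{10}\leq\frac{\E (Y^2)}{4L}\leq\frac{\E|Y|}2=\E (Y_+)\leq\frac L{20}+2L\,\P(Y\geq L/20),
\]
which proves the last claim.
\end{proof}

We now prove that, apart from rare exceptions, the lengths of the intervals decay at rate at least $T$ per generation.

\begin{lemma}
\label{lem:length}
There exists $c\in(0,\log2)$, depending only on $\epsilon$, $p$ and $L$, such that for all $k \geq 1$, the intervals $J$ of generation $k$ with $|J|>e^{-kT}$ have total length at most $e^{-ck}$.
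\end{lemma}

\begin{proof}
Let $p^{-\tau_k(x)}$ be the length of the interval of generation $k$ that contains $x$, with $\tau_k(x)=+\infty$ if there is none. Each $\tau_k$ is a stopping time. For an integer $N \geq 1$, we set $D_k=\min(\tau_{k+1}-\tau_k,N)$ if $\tau_k$ is finite, and $D_k=N$ otherwise. We write $v=(\Sigma^2+\epsilon/2)\log p$. On $\{\tau_k<+\infty\}$, optional stopping gives
\[
  L^2\,\P\left(\tau_{k+1}-\tau_k\leq N\,\middle|\,\calF_{\tau_k}\right)\leq\E\left[|S_{\tau_k+D_k}-S_{\tau_k}|^2\,\middle|\,\calF_{\tau_k}\right]\leq v\,\E\left[D_k\,\middle|\,\calF_{\tau_k}\right].
\]
We also have $N\,\P(\tau_{k+1}-\tau_k>N\,|\,\calF_{\tau_k})\leq\E[D_k\,|\,\calF_{\tau_k}]$. Therefore
\[
  \E\left[D_k\,\middle|\,\calF_{\tau_k}\right]\geq\left(\frac v{L^2}+\frac1N\right)^{-1},
\]
and this remains true on $\{\tau_k=+\infty\}$. We fix $N$ such that the right-hand side is strictly larger than $T/\log p$. As $\tau_k\geq D_0+\cdots+D_{k-1}$ and $0\leq D_j\leq N$, the Azuma--Hoeffding inequality yields $\P(\tau_k\log p<kT)\leq e^{-ck}$ for some $c>0$.
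\end{proof}

A \textit{spine} is a random sequence $(J_k,k\geq0)$ such that $J_0=[0,1)$ and $J_{k+1}$ is a child of $J_k$. We write $\widehat\P$ for its law, and $\xi$ for the point that belongs to the closure of every $J_k$.

\begin{proposition}
\label{pro:spine}
Let $(\Theta_k)$ be a non-decreasing sequence with $\limsup\Theta_k/k<c$. Assume that a spine satisfies
\begin{equation}
  \label{eqn:density}
  \widehat\P(J_k=J)\leq e^{\Theta_k}|J|\quad\text{for all } k \text{ and all } J \text{ of generation } k.
\end{equation}
Then almost surely, $\xi\in J_k$ for all $k$ and $|J_k|\leq e^{-kT}$ for all $k$ large enough. Moreover, let $h$ be a gauge such that
\[
  h(e^{-t})\geq\exp\left(-t+\Theta_{\ceil{t/T}}\right)\quad\text{for all } t \text{ large enough.}
\]
Then $\calH^h(E)>0$ for any set $E$ that contains $\xi$ almost surely.
\end{proposition}

\begin{proof}
As $|J_k|\leq2^{-k}$ and $c<\log 2$, each branch of $\T$ has probability zero. Hence $\xi$ is almost surely not a $p$-adic rational, and it belongs to every $J_k$. Its law $\nu$ satisfies $\nu(J)=\widehat\P(J_k=J)$ for $J$ of generation $k$. By Lemma~\ref{lem:length}, $\widehat\P(|J_k|>e^{-kT})\leq e^{\Theta_k-ck}$, and the Borel--Cantelli lemma completes the proof of the first claim.

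Given $n\geq1$, let $k$ be the first index such that $|J_k|\leq p^{-n}$. Almost surely, $k\leq\ceil{n\log p/T}$ for all $n$ large enough. The intervals of generation $k$ are disjoint and carry $\nu$, and one of them is contained in $I_n(\xi)$. Therefore all those that meet $I_n(\xi)$ are contained in it. By \eqref{eqn:density}, for $n$ large enough,
\[
  \nu(I_n(\xi))\leq e^{\Theta_k}p^{-n}\leq h(p^{-n}).
\]
We restrict $\nu$ to a set of positive measure on which this holds for all $n\geq n_0$. A set of diameter $u\in[p^{-n},p^{1-n})$ meets at most $p+1$ $p$-adic intervals of length $p^{-n}$. For $n\geq n_0$, its restricted measure is thus at most $(p+1)h(u)$. We conclude by the mass distribution principle.
\end{proof}

To keep the spine inside a barrier, we use a Doob transform. The principal eigenfunction has to be modified slightly, in order to absorb the error term of \eqref{eqn:taylor} near the boundary.

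\begin{lemma}
\label{lem:eigenfunction}
Let $U$ be a bounded domain with smooth boundary. There exists a continuous function $F$, positive on $U$ and zero outside $U$, with the following property. If $L$ is large enough, and $M$ is large enough in terms of $L$, then for any $X$ satisfying \eqref{eqn:displacement} and any $w\in U$,
\[
  \E F(w+X/M)\geq e^{-\theta(M)}F(w),\quad\text{where}\quad\theta(M)=(1+\epsilon)^3\,\frac{\lambda(U)L^2}{4M^2}.
\]
If $U=\D$, then $F(w)$ is a non-increasing function of $|w|$.
\end{lemma}

\begin{proof}
Let $u>0$ be a principal Dirichlet eigenfunction of $U$. It is smooth up to the boundary, and $\nabla u\neq0$ on $\partial U$ by Hopf's lemma. We write $\lambda=\lambda(U)$, $\lambda'=(1+\epsilon/2)\lambda$ and $\phi=u+au^2$. For $a>0$ small enough, there exists $\delta>0$ such that on the closure of $U$
\[
  \Delta\phi+\lambda'\phi=(\lambda'-\lambda)u+a(\lambda'-2\lambda)u^2+2a|\nabla u|^2\geq\frac{\lambda'-\lambda}2u+2a|\nabla u|^2\geq\delta.
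\]
Any smooth extension of $\phi$ is negative just outside $\partial U$. Multiplying it by a cutoff, we extend $\phi$ to a smooth function with compact support that is non-positive outside $U$. We set $F=\max(\phi,0)$.

By \eqref{eqn:taylor}, for $M\geq(2L)^3$ and $w\in U$ we have
\[
  \E F(w+X/M)\geq\phi(w)+\frac{\E|X|^2}{4M^2}\left(\delta-\lambda'\phi(w)\right)-\frac{C_\phi}{M^2}.
\]
If $\delta L^2\geq4C_\phi$, the right-hand side is at least $\big(1-(1+\epsilon)^2\frac{\lambda'L^2}{4M^2}\big)\phi(w)$. As $\lambda'<(1+\epsilon)\lambda$, this is at least $e^{-\theta(M)}F(w)$ for $M$ large enough. Finally, if $U=\D$ then $u$ is radial and decreasing, which proves the last claim.
\end{proof}

Let $I$ be a complete interval with position in $a+MU$, for some $a \in \C$. A \textit{step confined to $a+MU$} consists in choosing a child $J$ of $I$ with probability proportional to $|J|F((B_J-a)/M)$. The position of this child is again in $a+MU$. By Lemmas~\ref{lem:displacement} and~\ref{lem:eigenfunction},
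\begin{equation}
  \label{eqn:confined}
  \widehat\P\left(J_{k+1}=J\,\middle|\,J_k=I\right)\leq e^{\theta(M)}\,\frac{|J|\,F((B_J-a)/M)}{|I|\,F((B_I-a)/M)}.
\end{equation}

\section{Dimension of the sets of confined radii}
\label{sec:dimension}

In Section~\ref{subsec:ub} we prove that the function $g$ of Proposition~\ref{pro:variance} has few confined radii, which gives the upper bounds in the three theorems. The lower bounds are obtained in Sections~\ref{subsec:lb} and~\ref{subsec:curve}, by applying Proposition~\ref{pro:spine} to suitable spines.

\subsection{An upper bound on the dimension}
\label{subsec:ub}

Let $\Omega$ be a bounded convex domain or a strip, with $0\in\Omega$. For $\epsilon\in(0,\Sigma^2/2)$, we set $\Omega_j=(1+j\epsilon)\Omega$ and
\[
  \kappa_\epsilon=\frac{(\Sigma^2-2\epsilon)\lambda(\Omega_3)}{4}=\frac{(\Sigma^2-2\epsilon)\lambda(\Omega)}{4(1+3\epsilon)^2}.
\]
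By convexity, $\Omega_j$ is at positive distance from the complement of $\Omega_{j+1}$. Let $\psi>0$ be a principal eigenfunction of $\Omega_3$; in the case of a strip, we take the one of its cross-section. Then $\Delta\psi=-\lambda(\Omega_3)\psi$. On $\Omega_2$, the function $\psi$ is bounded away from zero, and it is bounded together with its first three derivatives.

\begin{lemma}
\label{lem:ub}
Let $g$ be given by Proposition~\ref{pro:variance}(i). There exists $p$ such that for all $M$ large enough and all $n$, the martingale of $g$ satisfies
\[
  S_{n+1}\in M\Omega_2\quad\text{and}\quad\E\left[\psi(S_{n+1}/M)\,\middle|\,\calF_n\right]\leq p^{-\kappa_\epsilon/M^2}\psi(S_n/M)\qquad\text{on }\{S_n\in M\Omega_1\}.
\]
\end{lemma}

\begin{proof}
For any fixed $p$, the first claim holds for $M$ large, because the steps are bounded by $K$. By \eqref{eqn:isotropy} and \eqref{eqn:taylor}, we then have
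\[
  \E\left[\psi(S_{n+1}/M)\,\middle|\,\calF_n\right]\leq\left(1-\frac{\lambda(\Omega_3)v_n-C}{4M^2}\right)\psi(S_n/M),
\]
where $C$ depends on $\Omega$ and $\epsilon$ but not on $p$. It remains to choose $p$ such that $v_n\geq(\Sigma^2-\epsilon)\log p$ and $C\leq\epsilon\lambda(\Omega_3)\log p$.
\end{proof}

\begin{proof}[Proof of the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:curve}]
Assume first that $\Omega$ is as above. We set $A_n=\{S_j\in M\Omega_1,\ j\leq n\}$. Iterating Lemma~\ref{lem:ub}, we obtain $\P(A_n)\leq Cp^{-n\kappa_\epsilon/M^2}$. Thus $A_n$ is a union of at most $Cp^{n(1-\kappa_\epsilon/M^2)}$ intervals of length $p^{-n}$. By \eqref{eqn:steps}, it contains $E(g,M\Omega)$ if $M$ is large enough. Therefore
\begin{equation}
  \label{eqn:ub}
  \dim E(g,M\Omega)\leq1-\frac{\kappa_\epsilon}{M^2}\quad\text{for all } M \text{ large enough.}
\end{equation}
Letting $\epsilon\to0$ gives the upper bound on $d(M\Omega)$.

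Now let $\Omega$ be convex and unbounded. If $\lambda(\Omega)=0$, the bound $d(M\Omega)\leq1$ is enough. Otherwise, we choose $z\neq0$ such that $\Omega+\R_+z\subset\Omega$. The domain $\Omega+\R z$ is an increasing union of translates of $\Omega$, so $\lambda(\Omega+\R z)=\lambda(\Omega)>0$. It is therefore a strip. As it contains $\Omega$, the result follows from the previous case.

Finally, by \eqref{eqn:ub} with $\Omega=\D$, the function $g$ is unbounded on almost every radius. Hence it has finite radial limits almost nowhere. Taking $\gamma\equiv0$ proves the upper bound of Theorem~\ref{thm:curve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge} for $\kappa<\kappa_*$]
We take $\Omega=\D$, and $\epsilon$ small enough that $\kappa<\kappa_\epsilon/(1-2\beta)$. We set $t_n=n\log p$ and $M_n=t_n^\beta$. By \eqref{eqn:steps}, the set $G_\beta(g)$ is contained in the increasing union over $m$ of the sets $\bigcap_{n \geq m}A_{m,n}$, where
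\[
  A_{m,n}=\{S_j\in M_j\Omega_1,\ m\leq j\leq n\}.
\]
As $0\leq1-M_j/M_{j+1}\leq1/j$, we have $\psi(w/M_{j+1})\leq(1+C/j)\psi(w/M_j)$ for all $w\in M_j\Omega_2$. For $m$ large enough, Lemma~\ref{lem:ub} then gives as $n\to+\infty$
\[
  \P(A_{m,n})\leq Cn^C\exp\Big(-\kappa_\epsilon\log p\sum_{j=m}^{n-1}M_j^{-2}\Big)=\exp\left(-\frac{\kappa_\epsilon+o(1)}{1-2\beta}\,t_n^{1-2\beta}\right).
\]
The sum of $h_\kappa(|I|)$ over the intervals $I$ of length $p^{-n}$ that make up $A_{m,n}$ is $\P(A_{m,n})\exp(\kappa t_n^{1-2\beta})$, which tends to $0$. Hence $\calH^{h_\kappa}(G_\beta(g))=0$.
\end{proof}

\subsection{The lower bound}
\label{subsec:lb}

We return to the notation of Section~\ref{sec:barrier}. The parameters are chosen in the order $\epsilon$, $p$, $U$, $L$, $M$, with $L$ and $M$ large enough for Lemma~\ref{lem:eigenfunction} to apply. All these choices are independent of $b$.

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:main}]
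Let $U$ be a smooth domain with compact closure in $\Omega$, such that $0\in U$ and $\lambda(U)\leq\lambda(\Omega)+\epsilon$. We take $M$ large enough that $\theta(M)<c$, and that every point within distance $2L$ of $MU$ belongs to $M\Omega$. Let $b\in\calB_1$. We say that $I\in\T$ \textit{survives} if $I$ and all its ancestors have their positions in $MU$.

Suppose that some surviving interval $I$ is not complete. By \eqref{eqn:tracking}, the points of $I$ that belong to no child are in $E(b,M\Omega)$. This set then has positive measure, so its dimension is one.

Otherwise, we define a spine by taking steps confined to $MU$. The product of the bounds \eqref{eqn:confined} telescopes, and \eqref{eqn:density} holds with
\[
  \Theta_k=k\theta(M)+\log\frac{\max F}{F(0)}.
\]
By \eqref{eqn:tracking}, we have $\xi\in E(b,M\Omega)$ almost surely. We apply Proposition~\ref{pro:spine} with $h(u)$ a large multiple of $u^{1-\theta(M)/T}$. In both cases, recalling \eqref{eqn:T}, we obtain
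\[
  \dim E(b,M\Omega)\geq1-\frac{\theta(M)}T\geq1-\frac{(1+\epsilon)^3(\lambda(\Omega)+\epsilon)(\Sigma^2+\epsilon)}{4M^2}.
\]
As $\epsilon$ is arbitrary, this proves \eqref{eqn:main}.
\end{proof}

\begin{remark}
\label{rem:individual}
The constant $\Sigma^2$ enters the proof of Theorem~\ref{thm:main} only through the bounds on $v_n$. Let $b$ be a Bloch function with $b(0)=0$, and assume that $v_n(x)/\log p\to\sigma^2>0$ uniformly in $n$ and $x$, along some sequence $p\to+\infty$. Applying both bounds to $b/\|b\|$, we get $1-\dim E(b,M\D)\sim j_0^2\sigma^2/(4M^2)$. For $b(z)=\sum_kz^{2^k}$ and $p=2^m$, the increment $S_{n+1}-S_n$ is at bounded distance from $\sum_{k<m}e^{2\pi i2^kp^nx}$, as in the proof of Proposition~\ref{pro:variance}(i). By orthogonality $v_n^{1/2}=m^{1/2}+O(1)$, so $\sigma^2=1/\log2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:gauge} for $\kappa>\kappa_*$]
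As $h_{\kappa'}(u)=o(h_\kappa(u))$ when $\kappa'<\kappa$ and $u \to 0$, it is enough to prove that the measure is positive for every $\kappa>\kappa_*$. If some interval of $\T$ is not complete, then $G_\beta(b)$ has positive Lebesgue measure by \eqref{eqn:tracking}, and we are done. We thus assume that all intervals are complete.

We take $U=\D$, a large constant $M$, and $M_k=\max(M,(1-\epsilon)(kT)^\beta)$. From generation $k$, the spine takes a step confined to $M_k\D$. Since $F$ is radially non-increasing, we have $F(w/M_k)\leq F(w/M_{k+1})\leq F(0)$. By \eqref{eqn:confined}, the bound \eqref{eqn:density} therefore holds with $\Theta_k=\sum_{j<k}\theta(M_j)$. We have $\Theta_k=o(k)$, and
\[
  \Theta_{\ceil{t/T}}\underset{t\to+\infty}{\sim}\frac{(1+\epsilon)^3}{(1-\epsilon)^2}\,\frac{j_0^2(\Sigma^2+\epsilon)}{4(1-2\beta)}\,t^{1-2\beta}.
\]
If $\epsilon$ is small enough, the gauge $h_\kappa$ satisfies the assumption of Proposition~\ref{pro:spine}.

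It remains to check that $\xi\in G_\beta(b)$ almost surely. Let $y\in[|J_{k+1}|,|J_k|]$ with $k$ large. By Proposition~\ref{pro:spine} we have $\log(1/y)\geq kT$, so that \eqref{eqn:tracking} gives
\[
  |B(\xi+iy)|\leq M_k+2L\leq(1-\epsilon)\left(\log\tfrac1y\right)^\beta+2L.
\]
This is enough, since $\log\frac1{1-r}=\log\frac1y+O(1)$ for $r=e^{-2\pi y}$.
\end{proof}

\subsection{Following a curve}
\label{subsec:curve}

To follow a curve, we move the centre of the barrier at rare times, and after each move we bring the spine close to the new centre. The cost of these moves is negligible compared with the cost of confinement.

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:curve}]
Let $b\in\calB_1$ have finite radial limits almost nowhere. By Plessner's theorem \cite{Pom92}, at almost every boundary point, a holomorphic function either has a finite non-tangential limit or maps every Stolz angle onto a dense set. A Bloch function that is bounded on a radius is bounded in every Stolz angle at its endpoint. Hence $b$ is unbounded on almost every radius, and by \eqref{eqn:tracking} every interval of $\T$ is complete.

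We first define a \textit{step towards} a point $a \in \C$, from an interval $I$ such that $\rho=|a-B_I|\geq80L$. Let $z=(a-B_I)/\rho$. Among the children $J$ such that $\Re(\bar z(B_J-B_I))\geq L/20$, we choose one with probability proportional to its length. By Lemma~\ref{lem:displacement}, each child is chosen with probability at most $40|J|/|I|$, and the chosen child satisfies
\begin{equation}
  \label{eqn:towards}
  |a-B_J|^2\leq\rho^2-\frac{\rho L}{10}+4L^2\leq\rho^2-4L^2.
\end{equation}

We choose $0=s_0<s_1<\cdots$ tending to infinity such that, writing $a_j=\gamma(s_j)$, we have $|\gamma-a_j|\leq1$ on $[s_j,s_{j+1}]$. We take $U=\D$, $M\geq160L$ and $N=\ceil{M^5}$. The spine is built in phases of $N$ generations. Phase $j$ starts from a position within distance $M+1$ of $a_j$. We take steps towards $a_j$ until the distance to $a_j$ is less than $80L$, which requires at most $M^2$ steps by \eqref{eqn:towards}. The remaining steps of the phase are confined to $a_j+M\D$. The phase thus ends within distance $M+1$ of $a_{j+1}$, as required.

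We set $C_F=\log(F(0)/F(1/2))$. As $80L \leq M/2$, the bound \eqref{eqn:confined} shows that \eqref{eqn:density} holds with
\[
  \Theta_k=k\theta(M)+\left(1+\frac kN\right)\left(M^2\log40+C_F\right).
\]
For $M$ large enough, independently of $b$ and $\gamma$, the slope of this sequence is at most $(1+\epsilon)\theta(M)$, which is smaller than $c$.

We now set $r_0=0$, and $r_j=\exp(-2\pi|J_{jN}|)$ for $j\geq1$. Let $s$ be the piecewise affine homeomorphism such that $s(r_j)=s_j$. All the positions visited during phase $j$ are within distance $M+1$ of $a_j$. By \eqref{eqn:tracking}, almost surely
\[
  \left|b(re^{2\pi i\xi})-\gamma(s(r))\right|\leq M+2L+2\quad\text{for all } r\in[0,1).
\]
Proposition~\ref{pro:spine} therefore gives
\[
  \dim E(b,\gamma,M+2L+3)\geq1-\frac{(1+\epsilon)\theta(M)}T=1-\frac{(1+\epsilon)^4j_0^2(\Sigma^2+\epsilon)}{4M^2}.
\]
We let $M\to+\infty$, then $\epsilon\to0$.
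\end{proof}

\end{document}
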